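\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{construction}[equation]{Construction}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tiny\tt arXiv:#1}}}

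\title[Biquadratic spaces of length two: a short proof]{A short proof of the classification of biquadratic spaces of length two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \defn{biquadratic space} is a vector space carrying two symmetric bilinear forms. Danelon and Snowden proved that the universal ones having length two under their automorphism group fall into seven families. We give a short, self-contained proof. Its main step is a single Witt-type extension theorem, obtained by linear algebra and the extraction of square roots. Neither the Kazhdan--Ziegler theorem nor Fra\"iss\'e limits are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $k$ be an uncountable algebraically closed field of characteristic $\ne 2$. An \defn{$r$-quadratic space} is a $k$-vector space $V$ of at most countable dimension with symmetric bilinear forms $\omega_1, \ldots, \omega_r$; when $r=2$ it is called \defn{biquadratic}. It is \defn{universal} if it contains a copy of each finite dimensional $r$-quadratic space, and \defn{homogeneous} if each isomorphism between finite dimensional subspaces extends to an automorphism. Its \defn{length} is the length of $V$ as a module for $G=\Aut(V)$, and spaces of length one are called \defn{irreducible}.

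These notions make sense for tensors of any degree. Universality is governed by theorems of Kazhdan--Ziegler \cite{KaZ} and Bik--Danelon--Draisma--Eggermont \cite{BDDE}, and Harman--Snowden \cite{HS} obtained universal homogeneous spaces as Fra\"iss\'e limits. Building on this work, Danelon and Snowden \cite{DS} classified the universal biquadratic spaces of length two. The aim of this paper is to reach their classification by a shorter and elementary route.

\subsection{Results}

The seven types of spaces in the next statement are those of \cite{DS}; we recall their definitions in \S\S \ref{s:I}--\ref{s:III}.

\begin{theorem}[{\cite[Theorem~1.1]{DS}}] \label{mainthm}
A biquadratic space is universal of length two if and only if it has Type Ia, Ib, Ic, IIa, IIb, IIc, or III. The type and the parameter together form a complete isomorphism invariant, all parameters listed in Table~\ref{tab:main} occur, and $\End_G(V)$ is as shown there.
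\end{theorem}

Table~\ref{tab:matrix} gives normal forms for the first six types. We also observe that the theorem fails over countable fields (Remark~\ref{rmk:countable}), which answers a question in \cite[\S 1.3]{DS}. The model-theoretic consequences drawn in \cite[Theorem~1.2]{DS} are not discussed here.

\begin{table}[ht] \centering
\caption{The seven types. Here $p,q \in \bP^1$ and $1 \le d \le \infty$. Good subspaces are defined in \S \ref{s:III}, and $\Sigma(V) \subset \bP^1$ records the degenerate members of the pencil of forms (\S \ref{ss:setup}).} \label{tab:main}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}llll@{}}
\toprule
Type & Parameter & $\Sigma(V)$ & $\End_G(V)$ \\
\midrule
Ia & $\{p,q\}$ with $p \ne q$ & $\{p,q\}$ & $k \oplus k$ \\
Ib & $(d,p)$ & $\{p\}$ & $k \oplus k$ \\
Ic & $d$ & $\bP^1$ & $k$ \\
IIa & $p$ & $\{p\}$ & $k[t]/(t^2)$ \\
IIb & $p$ & $\{p\}$ & $k$ \\
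IIc & $p$ & $\{p\}$ & $k$ \\
III & a good subspace $E \subset k^4$ & $\varnothing$ & $\rM_2(k)$ \\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht] \centering
\caption{Gram matrices $(\omega, \omega')$ for $p=\infty$ and $q=0$. The first block has size $d$ in Types Ib and Ic; blocks are otherwise infinite. The matrix $B$ is symmetric, and $Bx$ has infinite support for each non-zero column vector $x$ of finite support.} \label{tab:matrix}
\begin{tabular}{@{}ll@{\hskip .7in}ll@{}}
\toprule\addlinespace[6pt]
Ia & $\mat{1}{0}{0}{0}, \ \mat{0}{0}{0}{1}$ &
IIa & $\mat{0}{1}{1}{0}, \ \mat{0}{0}{0}{1}$ \\[14pt]
Ib & $\mat{1}{0}{0}{B}, \ \mat{0}{0}{0}{1}$ &
IIb & $\mat{1}{B}{B}{0}, \ \mat{0}{0}{0}{1}$ \\[14pt]
Ic & $\mat{0}{0}{0}{B}, \ \mat{0}{0}{0}{1}$ &
IIc & $\mat{0}{B}{B}{0}, \ \mat{0}{0}{0}{1}$ \\[12pt]
\bottomrule
\end{tabular}
\end{table}

\subsection{Relation to earlier work}

The proof in \cite{DS} is the only earlier one known to us. Ours is simpler in three respects.
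\begin{itemize}
\item All systems of quadratic equations are solved by Lemma~\ref{lem:values}, whose proof takes a few lines. It replaces the Kazhdan--Ziegler theorem. Since it applies directly to cosets in an infinite dimensional space, it also removes the need to construct auxiliary finite dimensional subspaces of high strength.
\item One extension theorem (Theorem~\ref{thm:ext}) covers the irreducible spaces, Type~IIb, and Type~IIc. In \cite{DS} these are three separate arguments, in three different categories. Uniqueness, length, and endomorphisms then follow from one corollary.
\item To show that the list is complete, we take the nullspace $N$ of a degenerate form and examine the four possible positions of $N^{\perp}$. In \cite[\S 7]{DS}, one first bounds the length of a module of relations $\Delta$ and divides into cases by this length; $N^{\perp}$ appears within those cases. Starting from $N^{\perp}$ makes the first layer unnecessary.
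\end{itemize}

Several ingredients are borrowed. Reducing to diagonal equations by means of orthogonal vectors is Brauer's method \cite{Bra}; see \cite{BDS} for a recent use. Building isometries of countable dimensional spaces back and forth, while respecting a subspace, is classical for one form; see Kaplansky \cite{Kap} and Gross \cite{Gro}. The proof of Schur's lemma is Dixmier's \cite{Dix}. From \cite{DS} we take the space $\Delta$, the division of the extension step into two cases, the orbit argument in Corollary~\ref{cor:ext}(b), Proposition~\ref{prop:irred}, and the computations for Types~IIa and~III. Everything we use is proved below.

\subsection{Outline}

After two preliminary lemmas in \S \ref{s:prelim}, we establish the extension theorem in \S \ref{s:ext}. The seven types are treated in \S\S \ref{s:I}--\ref{s:III}, and \S \ref{s:main} shows that there are no others.

\subsection{Notation}

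Apart from dual spaces, vector spaces have at most countable dimension. For an $r$-quadratic space $V$ and a symmetric bilinear form $\omega$ on it, we write:

\begin{description}[align=right,labelwidth=2.25cm,leftmargin=!]
\item[$\omega_x$] the functional $\omega(x,-)$
\item[$\ker(\omega)$] the space of $x$ with $\omega_x=0$; its codimension is the \defn{rank} of $\omega$
\item[$X^{\perp}$] the vectors orthogonal to $X$ under all of $\omega_1, \ldots, \omega_r$
\item[$Q(x)$] the point $(\omega_1(x,x), \ldots, \omega_r(x,x))$ of $k^r$
\item[$\Delta(V)$] the space of $(x_1, \ldots, x_r) \in V^r$ with $\sum_i \omega_i(x_i,-)=0$
\end{description}

\section{Preliminaries on multi-quadratic spaces} \label{s:prelim}

\subsection{Values of forms}

An $r$-quadratic space has \defn{infinite collective rank} if $\sum_i a_i \omega_i$ has infinite rank for all non-zero $a \in k^r$. We allow $r=0$ in the next lemma.

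\begin{lemma} \label{lem:values}
Suppose $V$ has infinite collective rank. Let $A \subset V$ be a coset of a subspace of finite codimension, and let $M \subset V$ be a subspace of infinite codimension. Then $Q(A \setminus M)=k^r$.
\end{lemma}

\begin{proof}
Write $A=a+H$. As $H \not\subset M$, some linear functional $\lambda$ vanishes on $M$ but not on $H$. Replacing $A$ by $A \cap \lambda^{-1}(1)$, we may assume $A \cap M=\varnothing$. Shrinking $H$, we may also assume $H \subset a^{\perp}$.

A form that vanishes on a subspace $H'$ of finite codimension has finite rank. Hence $Q(H')$ spans $k^r$ for every such $H'$. We can therefore choose $h_1, \ldots, h_r$ in turn, with $h_j \in H \cap \{h_1, \ldots, h_{j-1}\}^{\perp}$, so that $Q(h_1), \ldots, Q(h_r)$ is a basis of $k^r$. Now
\begin{displaymath}
Q(a+t_1h_1+\cdots+t_rh_r) = Q(a)+t_1^2 Q(h_1)+\cdots+t_r^2 Q(h_r),
\end{displaymath}
and every element of $k$ is a square.
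\end{proof}

\begin{corollary} \label{cor:univ}
For $r \ge 1$, an $r$-quadratic space $V$ is universal if and only if it has infinite collective rank.
\end{corollary}

\begin{proof}
If $V$ is universal then, for $a \ne 0$, it has subspaces of every finite dimension on which $\sum_i a_i\omega_i$ is non-degenerate. Conversely, suppose $V$ has infinite collective rank, and let $W$ be an $r$-quadratic space with coordinates $x_1, \ldots, x_n$. List the linear forms $x_i$ and $x_i+x_j$ as $\ell_1, \ldots, \ell_m$. Their squares span the quadratic forms on $W$, so $Q(w)=\sum_j \ell_j(w)^2 c_j$ for some $c_j \in k^r$. Applying the lemma $m$ times gives linearly independent, pairwise orthogonal $v_1, \ldots, v_m \in V$ with $Q(v_j)=c_j$. Then $w \mapsto \sum_j \ell_j(w) v_j$ embeds $W$ in $V$.
\end{proof}

\subsection{Schur's lemma}

We need the following form of it.

\begin{lemma} \label{lem:schur}
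An endomorphism $T$ of a non-zero finite length representation $V$ of a group has an eigenvector. In particular, $T$ is a scalar if $V$ is irreducible.
\end{lemma}

\begin{proof}
If not, $T-a$ is injective for all $a \in k$, and so bijective, as the length is finite. This makes $V$ a vector space over the rational function field $k(t)$. But $V$ has countable dimension, while the uncountably many elements $1/(t-a)$ are linearly independent over $k$.
\end{proof}

\section{The extension theorem} \label{s:ext}

\subsection{Admissible pairs}

For $r \ge 1$, call an $r$-quadratic space $V$ \defn{generic} if it is infinite dimensional and $\Delta(V)=0$. We study these spaces together with two variants.

\begin{definition} \label{def:adm}
Let $N$ be a subspace of infinite codimension in an $r$-quadratic space $V$. The pair $(V,N)$ is \defn{admissible} if it is of one of the following three \defn{kinds}:
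\begin{enumerate}[(i)]
\item $V$ is generic and $N=0$;
\item $r=2$, $\Delta(V)=0 \oplus N$, and $N^{\perp}=0$;
\item $r=2$, $\Delta(V)=0 \oplus N$, and $N^{\perp}=N$.
\end{enumerate}
\end{definition}

Let $(V,N)$ be admissible. A vector $x$ lies in $\ker(\sum_i a_i \omega_i)$ exactly when $(a_1x, \ldots, a_rx)$ lies in $\Delta(V)$. Thus each non-trivial combination of the forms has nullspace $0$ or $N$, and $V$ has infinite collective rank. In kinds (ii) and (iii) we have $N=\ker(\omega_2)$, and $N$ is infinite dimensional because $N^{\perp}$ has infinite codimension. The restriction of $\omega_1$ to $N$ is non-degenerate in kind (ii) and zero in kind (iii).

So if $P=V$, or if $P=N \ne 0$, then Lemma~\ref{lem:values} applies to $P$ once we discard the forms that vanish on $P$. For a coset $A$ of finite codimension in $P$ and a subspace $M$ of infinite codimension in $P$, it gives
\begin{equation} \label{eq:values}
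Q(A \setminus M) = Q(P) = \begin{cases}
k^r & \text{if $P=V$,} \\
k \oplus 0 & \text{if $P=N$, in kind (ii),} \\
0 & \text{if $P=N$, in kind (iii).}
\end{cases}
\end{equation}

\subsection{Extending isomorphisms}

Let $(V,N)$ and $(V',N')$ be admissible pairs of the same kind, with the same $r$. A \defn{partial isomorphism} is an isomorphism $\sigma \colon X \to X'$ of $r$-quadratic spaces, where $X \subset V$ and $X' \subset V'$ are finite dimensional, such that $\sigma(X \cap N)=X' \cap N'$.

\begin{theorem} \label{thm:ext}
Every partial isomorphism extends to an isomorphism $V \to V'$.
\end{theorem}

\begin{proof}
It is enough to extend $\sigma \colon X \to X'$ to a partial isomorphism on $X+ky$, for any given $y \in V \setminus X$. Indeed, we can then apply this step to $\sigma$ and its inverse alternately, running through countable bases of $V$ and $V'$, and take the union.

If $y \in X+N$, subtract an element of $X$ to arrange that $y \in N$, and put
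\begin{displaymath}
P=N, \qquad P'=N', \qquad M'=X' \cap N'.
\end{displaymath}
If $y \notin X+N$, put
\begin{displaymath}
P=V, \qquad P'=V', \qquad M'=X'+N'.
\end{displaymath}
In both cases $y \in P$, and $M'$ has infinite codimension in $P'$. Consider the following linear equations for an unknown $y' \in P'$:
\begin{equation} \label{eq:linear}
\omega_i(\sigma x, y')=\omega_i(x,y) \qquad (x \in X, \ 1 \le i \le r).
\end{equation}
They amount to a finite system. It is consistent provided that, for $x_1, \ldots, x_r \in X$,
\begin{displaymath}
\sum_i \omega_i(\sigma x_i,-) \text{ vanishes on } P' \quad \implies \quad \sum_i \omega_i(x_i,-) \text{ vanishes on } P.
\end{displaymath}
The condition on the right says that $(x_1, \ldots, x_r)$ lies in $\Delta(V)$ if $P=V$, and in $N^{\perp} \oplus V$ if $P=N$. By Definition~\ref{def:adm}, this subspace of $V^r$ is a product of copies of $0$, $N$, and $V$, in a pattern determined by the kind. The condition on the left is described by the same pattern in $V'$. Since $\sigma$ is injective and $\sigma(X \cap N)=X' \cap N'$, the two conditions are equivalent.

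The solutions of \eqref{eq:linear} thus form a coset $A'$ of finite codimension in $P'$. By \eqref{eq:values} we have $Q(A' \setminus M')=Q(P')=Q(P)$, so some $y' \in A' \setminus M'$ has $Q(y')=Q(y)$. Set $\sigma(y)=y'$. The extended map preserves the forms, and it is injective since $y' \notin X'$. Finally, $(X+ky) \cap N$ equals $(X \cap N)+ky$ in the first case and $X \cap N$ in the second, and likewise in $V'$. So the extended map is a partial isomorphism.
\end{proof}

\begin{corollary} \label{cor:ext}
Let $(V,N)$ be admissible, and put $G=\Aut(V)$.
\begin{enumerate}[(a)]
\item $V$ is universal, and is determined up to isomorphism by $r$ and the kind.
\item The subrepresentations of $V$ are exactly $0$, $N$, and $V$.
\item $\End_G(V)=k$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Use Corollary~\ref{cor:univ}, and apply the theorem with $X=0$.

(b) The subspace $N$ is stable, being $0$ or $\ker(\omega_2)$. Let $(P,M)$ be $(V,N)$ or $(N,0)$, and let $x \in P \setminus M$. By the theorem, the orbit of $x$ consists of all $x' \in P \setminus M$ with $Q(x')=Q(x)$. By \eqref{eq:values}, it meets $\lambda^{-1}(1)$ for every non-zero functional $\lambda$ on $P$, and so it spans $P$. Thus each vector outside $N$ generates $V$, and each non-zero vector of $N$ generates $N$.

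(c) Suppose $f \in \End_G(V)$ is not a scalar. Subtracting an eigenvalue (Lemma~\ref{lem:schur}), we may assume that $f$ is not injective. By (b), its kernel and image are then both equal to $N \ne 0$. On a plane meeting $N$ trivially, the quadratic form $x \mapsto \omega_1(x,fx)$ has a zero $x \ne 0$. The vector $fx \in N$ is non-zero and orthogonal to $x$ under both forms, so $x \mapsto x$, $fx \mapsto -fx$ is a partial isomorphism. If $g \in G$ extends it then $-fx=gfx=fgx=fx$, a contradiction.
\end{proof}

\subsection{Generic spaces}

By Corollary~\ref{cor:ext}, a generic $r$-quadratic space is irreducible and unique up to isomorphism. We now prove existence, and a converse.

\begin{construction} \label{con:generic}
Take infinite symmetric matrices $B_1, \ldots, B_r$ whose entries on and above the diagonal are algebraically independent over the prime field. Choose any $n$ of their columns, and any $n$ row indices exceeding the indices of those columns. The resulting $n \times n$ matrix has algebraically independent entries, so it is invertible. Hence every non-trivial combination of columns has infinite support. In particular, $(B_1, \ldots, B_r)$ defines a generic space, and a matrix $B$ as in Table~\ref{tab:matrix} exists. For any such $B$, the pair $(B,1)$ defines a generic biquadratic space.
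\end{construction}

\begin{proposition} \label{prop:irred}
If $V$ is an irreducible $r$-quadratic space whose forms are linearly independent, then $\Delta(V)=0$. If moreover $r \ge 2$, then $V$ is generic.
\end{proposition}

\begin{proof}
If the subrepresentation $\Delta(V)$ of $V^r$ is non-zero then it contains a copy of $V$. By Lemma~\ref{lem:schur}, this copy is $\{(a_1x, \ldots, a_rx) \mid x \in V\}$ for some non-zero $a \in k^r$. Then $\sum_i a_i \omega_i=0$, which is excluded. So $\Delta(V)=0$, that is, $V^r$ injects into $V^*$. For $r \ge 2$ this forces $\dim(V)=\infty$.
\end{proof}

\begin{remark} \label{rmk:homo}
Where we write ``generic,'' the definitions in \cite{DS} have ``universal homogeneous.'' The two notions agree (cf.\ \cite[Theorem~3.1]{DS}). We have shown that generic spaces are universal and homogeneous. Conversely, let $V$ be universal homogeneous, and let $x_1, \ldots, x_r \in V$ span $X \ne 0$. Extend the forms from $X$ to an abstract space $X \oplus kz$ so that $\sum_i \omega_i(x_i,z) \ne 0$. This space embeds in $V$, and by homogeneity the embedding can be taken to be the identity on $X$. Hence $(x_1, \ldots, x_r) \notin \Delta(V)$.
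\end{remark}

\section{Type I spaces} \label{s:I}

\subsection{Set-up} \label{ss:setup}

From here on, $(V,\omega,\omega')$ is a biquadratic space, and
\begin{displaymath}
G=\Aut(V), \qquad N=\ker(\omega').
\end{displaymath}
Put $\omega(p)=\omega+p\omega'$ for $p \in k$ and $\omega(\infty)=\omega'$, and let $\Sigma(V)$ be the set of $p \in \bP^1=k \cup \{\infty\}$ with $\ker(\omega(p)) \ne 0$.

To \defn{twist} $V$ is to apply an element of $\GL_2(k)$ to the pair $(\omega,\omega')$. This has no effect on $G$, orthogonality, universality, or genericity, and it permutes $\bP^1$ doubly transitively. We state the definitions of Types~I and~II for $p=\infty$ (and $q=0$). A space has one of these types with parameter $p$ (and $q$) if it meets the definition after a twist that moves $p$ to $\infty$ (and $q$ to $0$). The choice of twist is immaterial, since the conditions are preserved by twists fixing these points. It therefore suffices to argue with $p=\infty$ and $q=0$.

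We use two standard facts. First, a non-degenerate quadratic space has an orthonormal basis; in infinite dimension this is the case $r=1$ of Corollary~\ref{cor:ext}(a). Second, the signed permutations of a basis act irreducibly on its span, since sign changes isolate any coordinate of a vector.

\subsection{Types Ia, Ib, and Ic}

These three types can be handled together.

\begin{definition}
Suppose $N \ne 0$, and put $d=\dim(N)$. The space $V$ has
\begin{itemize}
\item \defn{Type Ia} if $V=N \oplus \ker(\omega)$, with both summands infinite dimensional;
\item \defn{Type Ib} if $V=N \oplus N^{\perp}$ and $N^{\perp}$ is generic;
\item \defn{Type Ic} if $N^{\perp}=V$ and $V/N$ is generic.
\end{itemize}
\end{definition}

\begin{proposition} \label{prop:I}
Up to isomorphism, the spaces of Types Ia, Ib, and Ic are those in Table~\ref{tab:matrix}. They are universal of length two, with $\Sigma(V)$ and $\End_G(V)$ as in Table~\ref{tab:main}.
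\end{proposition}

\begin{proof}
In the three respective types, let $U$ be $\ker(\omega)$, $N^{\perp}$, or any complement of $N$. Then $V=N \oplus U$ is orthogonal for both forms. On $N$, the form $\omega'$ is zero, while $\omega$ is non-degenerate in Types Ia and Ib and zero in Type Ic. On $U$, in Type Ia the form $\omega$ is zero and $\omega'$ is non-degenerate; in the other two types $U$ is generic, and so is given by $(B,1)$. This yields the matrices in Table~\ref{tab:matrix}. Conversely, these matrices define spaces of the stated types. As $\Sigma(U)=\varnothing$ for generic $U$, one reads off $\Sigma(V)$, and that $V$ has infinite collective rank. So $V$ is universal.

The group $G$ contains $H=\Aut(N) \times \Aut(U)$. The $H$-modules $N$ and $U$ are irreducible, by signed permutations or Corollary~\ref{cor:ext}(b), and the element $(-1,1)$ shows that they are not isomorphic. Since $N$ is $G$-stable, $V$ has length two. Moreover, $\End_G(V)$ is a subalgebra of $\End_H(V)=k \oplus k$, so it is $k \oplus k$ if $U$ is $G$-stable and $k$ if not. In Types Ia and Ib, $U$ is stable by its definition. In Type Ic it is not, because $n+u \mapsto n+\varphi(u)+u$ is an automorphism for every linear map $\varphi \colon U \to N$.
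\end{proof}

\section{Type II spaces} \label{s:II}

\subsection{Set-up}

Every functional $\omega'_y$ vanishes on $N$, so in any biquadratic space
\begin{equation} \label{eq:delta}
0 \oplus N \subset \Delta(V) \subset N^{\perp} \oplus V, \qquad \Delta(V) \cap (0 \oplus V)=0 \oplus N.
\end{equation}

\begin{definition}
Suppose $N$ has infinite codimension. The space $V$ has
\begin{itemize}
\item \defn{Type IIa} if $N^{\perp}=N$ and some linear isomorphism $T \colon V/N \to N$ satisfies $\omega_{Tx}=\omega'_x$ for all $x \in V$;
\item \defn{Type IIb} if $N^{\perp}=0$;
\item \defn{Type IIc} if $N^{\perp}=N$ and $\Delta(V)=0 \oplus N$.
\end{itemize}
\end{definition}

\begin{remark}
The wording in \cite{DS} differs in two harmless ways. First, it assumes that $V$ is universal. This implies that $N$ has infinite codimension, and we prove below that the spaces just defined are universal. Second, for Type~IIc it replaces $\Delta(V)=0 \oplus N$ by two of its consequences: $V^{\perp}=0$, and each pair $(x,y) \in \Delta(V)$ is linearly dependent. These imply $\Delta(V)=0 \oplus N$ in turn. Indeed, if $(x,ax) \in \Delta(V)$ then $x \in N^{\perp}=N$, so $\omega_x=-a\omega'_x=0$ and $x \in V^{\perp}=0$.
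\end{remark}

\subsection{Type IIa}

Here we use an explicit basis.

\begin{proposition} \label{prop:IIa}
Up to isomorphism, the only space of Type IIa is the one in Table~\ref{tab:matrix}. It is universal of length two, with $\Sigma(V)=\{\infty\}$ and $\End_G(V)=k[t]/(t^2)$.
\end{proposition}

\begin{proof}
Lift an $\omega'$-orthonormal basis of $V/N$ to vectors $y_1, y_2, \ldots$ of $V$. The vectors $e_i=Ty_i$ form a basis of $N$, with $\omega(e_i,e_j)=0$ and $\omega(e_i,y_j)=\delta_{i,j}$. Put
\begin{displaymath}
f_i=y_i-\tfrac{1}{2} \omega(y_i,y_i) e_i-\sum_{j<i} \omega(y_i,y_j) e_j.
\end{displaymath}
Then $\omega(f_i,f_j)=0$, and the basis $\{e_i\} \cup \{f_i\}$ gives the matrices in the table. Conversely, these matrices define a space of Type IIa, with $Tf_i=e_i$. They show that $\omega(p)$ is non-degenerate for $p \in k$. So $\Sigma(V)=\{\infty\}$, and $V$ is universal by Corollary~\ref{cor:univ}.

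Let $H \subset G$ be the group of signed permutations, acting on the $e_i$ and $f_i$ simultaneously. As an $H$-module, $V=L \otimes k^2$ with $L$ irreducible. Since $N$ is $G$-stable, $V$ has length two, and $\End_G(V) \subset \End_H(V)=\rM_2(k)$. Viewed as an operator on $V$, the map $T$ is $1 \otimes t$ for a non-zero nilpotent matrix $t$. It commutes with $G$, as it is determined by the forms. On the other hand, $G$ contains the map $f_1 \mapsto f_1+e_2$, $f_2 \mapsto f_2-e_1$ fixing the other basis vectors. This map is $1+C \otimes t$ with $C \ne 0$, so every matrix in $\End_G(V)$ commutes with $t$. Hence $\End_G(V)$ is spanned by $1$ and $t$.
\end{proof}

\subsection{Types IIb and IIc}

For these types the work was done in \S \ref{s:ext}.

\begin{proposition} \label{prop:IIbc}
Up to isomorphism, the spaces of Types IIb and IIc are those in Table~\ref{tab:matrix}. They are universal of length two, with $\Sigma(V)=\{\infty\}$ and $\End_G(V)=k$.
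\end{proposition}

\begin{proof}
In both types $\Delta(V)=0 \oplus N$; for Type IIb this follows from \eqref{eq:delta}. Thus $(V,N)$ is admissible of kind (ii) or (iii), and $\Sigma(V)=\{\infty\}$. By Corollary~\ref{cor:ext}, it only remains to check that the matrices in the table have the stated types.

Put $\epsilon=1$ for Type IIb and $\epsilon=0$ for Type IIc. For column vectors $x$ and $y$ of finite support, the matrices give
\begin{displaymath}
\omega_{(x,y)}=(\epsilon x+By, \, Bx), \qquad \omega'_{(x,y)}=(0,y).
\end{displaymath}
So $N$ is defined by $y=0$, and $N^{\perp}$ by $\epsilon x+By=0$, that is, by $y=0$ and $\epsilon x=0$. Hence $N^{\perp}=0$ if $\epsilon=1$, and $N^{\perp}=N$ if $\epsilon=0$. Finally, $\omega_{(x,y)}$ has infinite support unless $x=y=0$, while $\omega'_{(x,y)}$ always has finite support. This shows $\Delta(V)=0 \oplus N$.
\end{proof}

\section{Type III spaces} \label{s:III}

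The \defn{relation space} of a 4-quadratic space $(U, \eta_1, \ldots, \eta_4)$ is $E=\{a \in k^4 \mid \sum_i a_i \eta_i=0\}$. A subspace $E \subset k^4$ is called \defn{good} if the following linear map is injective:
\begin{equation} \label{eq:good}
k^3 \to (k^4/E)^2, \qquad (a,b,c) \mapsto \big( (a,c,0,b), \, (c,0,b,a) \big).
\end{equation}

\begin{definition} \label{def:III}
The space $V$ has \defn{Type III} if $V=U \oplus U'$ and there is a linear isomorphism $T \colon U \to U'$ such that:
\begin{enumerate}[(a)]
\item the solutions $(x,y) \in V^2$ of $\omega_x=\omega'_y$ are exactly the pairs $(x,Tx)$ with $x \in U$;
\item the forms $\eta_1=\omega \vert_U$, $\eta_2=\omega' \vert_U$, $\eta_3=T^*\omega$, $\eta_4=T^*\omega'$ make $U$ an irreducible 4-quadratic space.
\end{enumerate}
Its \defn{parameter} is the relation space of $U$.
\end{definition}

By (a), the forms determine $U$, $U'$, and $T$, so the parameter is an isomorphism invariant.

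\begin{proposition} \label{prop:III}
The parameter is a bijection from isomorphism classes of Type III spaces to good subspaces of $k^4$. These spaces are universal of length two, with $\Sigma(V)=\varnothing$ and $\End_G(V)=\rM_2(k)$.
\end{proposition}

\begin{proof}
Identify $U'$ with $U$ through $T$. The identity $\omega_x=\omega'_{Tx}$ for $x \in U$ says precisely that the forms on $V=U \oplus U$ are
\begin{equation} \label{eq:III}
\omega=\mat{\eta_1}{\eta_4}{\eta_4}{\eta_3}, \qquad \omega'=\mat{\eta_2}{\eta_1}{\eta_1}{\eta_4}.
\end{equation}
Thus $V$ is determined by the 4-quadratic space $U$. Now start from any irreducible $U$, with relation space $E$, and define $V$ by \eqref{eq:III}. Applying Proposition~\ref{prop:irred} to a basis for the span of the $\eta_i$ gives $\Delta(U)=E \otimes U$ inside $k^4 \otimes U$. In terms of $u=x_1-y_2$, $v=y_1$, and $w=-x_2$, the equation $\omega_{(x_1,y_1)}=\omega'_{(x_2,y_2)}$ reads
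\begin{displaymath}
(u,w,0,v) \in E \otimes U \quad \text{and} \quad (w,0,v,u) \in E \otimes U.
\end{displaymath}
The solutions $(u,v,w)$ form the space $S \otimes U$, where $S$ is the kernel of \eqref{eq:good}. Condition (a) asks that $u=v=w=0$ be the only solution, so it holds exactly when $E$ is good.

Let $E$ be good. Then $s=\dim(k^4/E)$ is at least 2, since \eqref{eq:good} is injective. Once a basis of $k^4/E$ is fixed, a 4-quadratic space with relation space $E$ is the same thing as an $s$-quadratic space with linearly independent forms. By Corollary~\ref{cor:ext}(b) and Proposition~\ref{prop:irred}, such a space is irreducible if and only if it is generic. There is exactly one generic space up to isomorphism, which proves the first assertion. It also shows that Type III spaces are infinite dimensional.

Let $V$ have Type III. If $\omega'_x=0$ then (a) gives $x=T0=0$. If $\omega_x+p\omega'_x=0$ then (a) gives $x \in U$ and $Tx=-px \in U \cap U'=0$, so again $x=0$. Thus $\Sigma(V)=\varnothing$, and $V$ is universal by Corollary~\ref{cor:univ}. The group $G$ preserves $U$ and commutes with $T$, so $V \cong U \oplus U$ as a $G$-module. By \eqref{eq:III}, $G$ contains $\Aut(U)$ acting diagonally, so $U$ is an irreducible $G$-module. Hence $V$ has length two and $\End_G(V)=\rM_2(k)$.
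\end{proof}

\section{The main theorem} \label{s:main}

We first show that the list is complete. In the next two lemmas, $V$ is a universal biquadratic space of length two. Each $\omega(p)$ then has infinite rank, by Corollary~\ref{cor:univ}.

\begin{lemma} \label{lem:main1}
If $\Sigma(V)$ is empty then $V$ has Type III.
\end{lemma}

\begin{proof}
The subrepresentation $\{(x,y) \mid \omega_x=\omega'_y\}$ of $V^2$ is non-zero, since otherwise $V$ would be generic, and so irreducible. Both of its projections to $V$ are injective. It is therefore the graph of a $G$-isomorphism $T \colon U \to U'$ between non-zero subrepresentations of $V$. If $U=U'$ then Lemma~\ref{lem:schur} gives $x \ne 0$ with $Tx=ax$, and $x \in \ker(\omega-a\omega')$, a contradiction. So $U$ and $U'$ are distinct and of equal length. Hence both are irreducible and $V=U \oplus U'$. As $G$ preserves the four forms $\eta_i$, Definition~\ref{def:III}(b) holds as well.
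\end{proof}

\begin{lemma} \label{lem:main2}
If $\Sigma(V)$ is non-empty then $V$ has Type Ia, Ib, Ic, IIa, IIb, or IIc.
\end{lemma}

\begin{proof}
After a twist, $N=\ker(\omega')$ is non-zero. It has infinite codimension, so $N$ and $V/N$ are irreducible $G$-modules. The subrepresentation $N^{\perp}$ is thus $V$, a complement of $N$, zero, or $N$.

\textit{Case 1: $N^{\perp}=V$.} The forms descend to linearly independent forms on $V/N$, which is generic by Proposition~\ref{prop:irred}. This is Type Ic.

\textit{Case 2: $V=N \oplus N^{\perp}$.} The module $N^{\perp} \cong V/N$ is irreducible. If the two forms are linearly independent on it then it is generic, and we have Type Ib. Otherwise, as $\omega'$ is non-zero on $N^{\perp}$, we can add a multiple of $\omega'$ to $\omega$ so that $\omega$ vanishes on $N^{\perp}$. Then $N^{\perp}=\ker(\omega)$. Both summands are infinite dimensional because both forms have infinite rank. This is Type Ia.

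\textit{Case 3: $N^{\perp}=0$.} This is Type IIb.

\textit{Case 4: $N^{\perp}=N$.} By \eqref{eq:delta}, the first projection of $\Delta(V)$ is a subrepresentation of $N$. If it is zero then $\Delta(V)=0 \oplus N$, and we have Type IIc. Otherwise it is $N$, so for each $x \in N$ there is $y \in V$, unique modulo $N$, with $\omega_x=\omega'_y$. The $G$-map $N \to V/N$ given by $x \mapsto y$ is non-zero, since $N^{\perp} \ne V$. It is therefore an isomorphism, and its inverse $T$ shows that $V$ has Type IIa.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By Lemmas~\ref{lem:main1} and~\ref{lem:main2}, every universal space of length two has one of the seven types. By Propositions~\ref{prop:I}, \ref{prop:IIa}, \ref{prop:IIbc}, and~\ref{prop:III}, each type and parameter in Table~\ref{tab:main} is realized by exactly one space up to isomorphism, and this space is universal of length two, with the stated endomorphism ring.

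It remains to recover the type and parameter from $V$. The last two columns of Table~\ref{tab:main} determine $p$ (or $\{p,q\}$), and they separate all types except IIb and IIc. Those two differ in whether $\ker(\omega(p))^{\perp}$ vanishes. The number $d$ is the dimension of $\ker(\omega(p))$ for any $p \in \Sigma(V)$, and we have seen that $E$ is an invariant.
\end{proof}

\begin{remark} \label{rmk:countable}
The theorem is false over every countable algebraically closed field $k$ of characteristic $\ne 2$. In that case $F=k(t)$ has countable dimension over $k$. Fix a non-zero $k$-linear map $\ell \colon F \to k$, and equip $U=F^2$ with the forms
\begin{displaymath}
\omega(x,y)=\ell(x_1y_2+x_2y_1), \qquad \omega'(x,y)=\omega(tx,y).
\end{displaymath}
Every $\omega(p)$ is non-degenerate, so $U$ is universal; Corollary~\ref{cor:univ} does not use uncountability. The coordinate swap and the matrices $\operatorname{diag}(u,u^{-1})$, for $u \in F^{\times}$, are automorphisms. They act irreducibly: an element $u \in k^{\times}$ with $u^2 \ne 1$ splits any stable subspace along the two axes, and the group is transitive on the non-zero vectors lying on the axes. Let $V$ be the orthogonal sum of $U$ and a line on which both forms vanish. Then $V$ is universal of length two. As $V^{\perp} \ne 0$, the only possible type is Ic. But $V/V^{\perp}=U$ is not generic, since $\omega_{tx}=\omega'_x$.
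\end{remark}

\begin{thebibliography}{BDDE}

\bibitem[BDDE]{BDDE} Arthur Bik, Alessandro Danelon, Jan Draisma, Rob H. Eggermont. Universality of high-strength tensors. \textit{Vietnam J. Math.} \textbf{50} (2022), pp.~557--580. \arxiv{2105.00016}

\bibitem[BDS]{BDS} Arthur Bik, Jan Draisma, Andrew Snowden. Two improvements in Brauer's theorem on forms. \arxiv{2401.02067}

\bibitem[Bra]{Bra} Richard Brauer. A note on systems of homogeneous algebraic equations. \textit{Bull. Amer. Math. Soc.} \textbf{51} (1945), pp.~749--755.

\bibitem[DS]{DS} Alessandro Danelon, Andrew Snowden. Biquadratic spaces of length two. \arxiv{2412.20681}

\bibitem[Dix]{Dix} Jacques Dixmier. Repr\'esentations irr\'eductibles des alg\`ebres de Lie nilpotentes. \textit{An. Acad. Brasil. Ci.} \textbf{35} (1963), pp.~491--519.

\bibitem[Gro]{Gro} Herbert Gross. On Witt's theorem in the denumerably infinite case. \textit{Trans. Amer. Math. Soc.} \textbf{123} (1966), pp.~536--547.

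\bibitem[HS]{HS} Nate Harman, Andrew Snowden. Ultrahomogeneous tensor spaces. \arxiv{2207.09626}

\bibitem[Kap]{Kap} Irving Kaplansky. Forms in infinite-dimensional spaces. \textit{An. Acad. Brasil. Ci.} \textbf{22} (1950), pp.~1--17.

\bibitem[KaZ]{KaZ} David Kazhdan, Tamar Ziegler. Properties of high rank subvarieties of affine spaces. \textit{Geom. Funct. Anal.} \textbf{30} (2020), pp.~1063--1096.

\end{thebibliography}

\end{document}
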